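\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{adef}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the encoding theorem for Markov trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Real solutions of $x^2+y^2+z^2-xyz=D$ are organized into trees by Vieta involutions. O'Sullivan showed that the numbers on a rising or progressing tree are encoded by one continuous function, which is strictly convex, linear or strictly concave according as $D<4$, $D=4$ or $D>4$. It is differentiable at the irrationals and, for $D\neq4$, has corners at the rationals. We give a short proof of the whole theorem. Solving one linear recurrence and applying dominated convergence writes the function as a series in the absolute values $|nx-k|$, with explicit coefficients that have the sign of $4-D$. Its properties are then read off from the series.
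\end{abstract}

\section{Introduction}

Three times the Markov numbers, $3,6,15,39,87,\dots$, are the entries of the positive integer solutions of
\begin{equation}\label{mar}
x^2+y^2+z^2-xyz=D
\end{equation}
with $D=0$. For any real $D$, one solution $(s_0,u_0,t_0)$ generates a tree $T$ of solutions, by repeatedly exchanging an entry for the other root of the quadratic it satisfies. The numbers on $T$ may be written $m_q$, indexed by the reduced fractions $q=k/n$ in $[0,1]$.

O'Sullivan \cite{os} singles out two kinds of tree whose numbers grow. In a {\em rising} tree, such as the classical one with base $(3,15,6)$, all numbers exceed $2$. In a {\em progressing} tree, $m_0$ or $m_1$ equals $2$. Section \ref{trees} has the definitions. Our aim is a simple proof of his main theorem.

\begin{theorem}[{\cite[Thm.~1.1]{os}}]\label{main}
For every rising or progressing tree there is a continuous function $\Phi:[0,1]\to\R_{\ge0}$ with
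\begin{equation}\label{enc}
m_{k/n}=2\cosh\bigl(n\,\Phi(k/n)\bigr).
\end{equation}
It is strictly convex for $D<4$, affine for $D=4$ and strictly concave for $D>4$. It is differentiable at every irrational. At every rational in $(0,1)$ it has finite left and right derivatives, and these differ when $D\neq4$.
\end{theorem}

As in \cite{os}, the one-sided derivatives at $0$ and $1$ also exist. We will see that they are finite, except at an endpoint whose number is $2$.

The theorem will come from a formula for $\Phi$. Put $\rho(x):=\cosh^{-1}(x/2)$ for $x\ge2$. Let $P_N$ be the piecewise linear function on $[0,1]$ joining the points $(k/n,\rho(m_{k/n})/n)$ with $n\le N$. For rational $q\in(0,1)$ set
\begin{equation}\label{w}
w(q):=\frac12\log\frac{m_q^2-D}{m_q^2-4}.
\end{equation}
The numerator and denominator here are positive by Lemmas \ref{ord} and \ref{cosh}, so $w(q)$ has the sign of $4-D$.

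\begin{theorem}\label{series}
For every rising or progressing tree, the limit $\Phi(x):=\lim_{N\to\infty}P_N(x)$ exists on $[0,1]$. Let $a<b$ be rationals in $[0,1]$ with $m_a,m_b>2$. Then there is an affine function $L$ such that
\begin{equation}\label{ser}
\Phi(x)=L(x)+\sum_{a<k/n<b}w(k/n)\,|nx-k|\qquad(a\le x\le b),
\end{equation}
and $\sum_{a<k/n<b}n\,|w(k/n)|<\infty$. For a rising tree we may take $[a,b]=[0,1]$.
\end{theorem}

For $D=0$, the function $\Phi$ describes the norm of McShane and Rivin \cite{mr} on the homology of a punctured torus, and a version of it was introduced by Fock \cite{fock}. Sorrentino and Veselov \cite{sv} obtained its differentiability properties from the theory of the stable norm. Quantitative convexity for one-holed tori is in \cite[Sect.~5]{dgk}, and McShane \cite{mcs} proved concavity for pairs of pants.

The closest earlier proofs are the elementary ones of Hines \cite{hin}, for $D=0$, and O'Sullivan \cite[Sects.~2--5]{os}, for all $D$. Both have three parts. Convexity on the rationals comes from comparing $\rho(u)$ with $\rho(s)+\rho(t)$ on each triple $(s,u,t)$. The corners come from a linear recurrence. Differentiability at irrationals comes from a sharper comparison, based on a lemma of Zagier \cite[Lemma~2]{zag}. We keep only the recurrence, together with a crude growth bound. There is no separate argument for convexity, for the extension from $\Q$ to $\R$, or for the irrationals. We also need none of the results of \cite{os} on wells, heights and descending paths, and the proof of Theorem \ref{series} is the same for all $D$ and for both kinds of tree.

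\vskip 3mm
\noindent$\bullet$ {\bf Ingredients from earlier work.}
The recurrence was used by Zagier \cite{zag} and Bowditch \cite{bow}. The form of its solution in Lemma \ref{cosh} appears, for $D<4$, in Gu\'eritaud \cite[Sect.~2]{gue}. The size $2n\,w(k/n)$ of the corner at $k/n$ was found in \cite{hin} for $D=0$ (see also Gaster \cite{gas}) and in \cite[Sect.~4]{os} in general. Lemmas \ref{ord} and \ref{grow} adapt the inductions in the climbing lemma and Lemma~3.1 of \cite{os}. Writing a polygon as a sum of absolute values is a classical device.

\vskip 3mm
\noindent$\bullet$ {\bf The new step.}
Hines observed that the corners add up to the total change of slope. This is proved for rising trees in \cite[Sect.~9.3]{os}, by summing the slope jumps of polygons like $P_N$. Combined with Theorem \ref{main}, that identity would imply \eqref{ser} for rising trees. Our contribution is to prove \eqref{ser} first. This is made possible by the uniform bound \eqref{dom}, which needs only the addition formula for $\cosh$.

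\section{Preliminaries}

\subsection{Farey fractions}

We use the standard facts in \cite[Chap.~III]{hw}. Let $\F_N$ be the set of fractions in $[0,1]$ with denominator at most $N$. Fractions $p<p'$ with denominators $d,d'$ are {\em neighbors} if $p'-p=1/(dd')$. Consecutive members of $\F_N$ are neighbors.

Each $q=k/n\in(0,1)$ has two {\em parents} $q_0=k_0/n_0<q_0'=k_0'/n_0'$, the fractions next to it in $\F_n$. They satisfy $k_0+k_0'=k$ and $n_0+n_0'=n$. The left and right neighbors of $q$ are
\[
q_i=\frac{k_0+ik}{n_0+in},\qquad q_j'=\frac{k_0'+jk}{n_0'+jn}\qquad(i,j\ge0).
\]
The parents of $q_{i+1}$ are $q_i$ and $q$, and those of $q'_{j+1}$ are $q$ and $q_j'$.

\subsection{Rising and progressing trees}\label{trees}

The {\em Markov tree} with base $(s_0,u_0,t_0)\in\R^3$ is the family of numbers $m_q$, for $q\in\Q\cap[0,1]$, determined by $(m_0,m_{1/2},m_1)=(s_0,u_0,t_0)$ and the local rule
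\begin{equation}\label{rule}
m_{q_1}=m_qm_{q_0}-m_{q_0'},\qquad m_{q_1'}=m_qm_{q_0'}-m_{q_0}\qquad(0<q<1).
\end{equation}
Each step is a Vieta involution, so all the triples $(m_{q_0},m_q,m_{q_0'})$ solve \eqref{mar} with the same $D$.

Call $q\in(0,1)$ {\em ordered} if $m_q>\frac12m_{q_0}m_{q_0'}$. In the planar picture of \cite{os}, this says that the edge between the regions $q_0$ and $q_0'$ is positively directed away from the root.

\begin{adef}[{\cite[Sect.~2.2]{os}}]
A Markov tree is {\em rising} if all its numbers exceed $2$ and the edges belonging to unordered $q$ form a finite path from the root, possibly empty. It is {\em progressing} if $\min(s_0,t_0)=2$ and $u_0>\max(s_0,t_0)$.
\end{adef}

From now on, fix a rising or progressing tree.

\begin{lemma}\label{ord}
We have $m_q>2$ for $0<q<1$, and all but finitely many $q$ are ordered.
\end{lemma}

\begin{proof}
For a rising tree this is part of the definition. For a progressing tree, we claim that each triple $(s,u,t)=(m_{q_0},m_q,m_{q_0'})$ has $2\le s,t<u$ and $u>st/2$. The base triple does. If $(s,u,t)$ does, then
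\[
su-t>su-u\ge su/2\ge u,
\]
so $(s,su-t,u)$ does too. The same goes for $(u,ut-s,t)$, and the claim follows by induction.
\end{proof}

\subsection{The numbers around a region}

\begin{lemma}\label{cosh}
Let $q\in(0,1)$ be rational and put $r=\rho(m_q)>0$. There are real numbers $c>0$, $\alpha$ and $\beta$, with $\alpha+\beta=r$, such that
\begin{equation}\label{ch}
m_{q_i}=2c\cosh(\alpha+ir),\qquad m_{q_j'}=2c\cosh(\beta+jr)\qquad(i,j\ge0).
\end{equation}
Moreover $c^2=(m_q^2-D)/(m_q^2-4)$, and $\alpha,\beta>0$ for all but finitely many $q$.
\end{lemma}

\begin{proof}
Write the sequence $\dots,m_{q_1},m_{q_0},m_{q_0'},m_{q_1'},\dots$ as $(x_j)_{j\in\Z}$, with $x_0=m_{q_0'}$. The rule \eqref{rule}, applied at $q$ and at its neighbors, gives $x_{j+1}+x_{j-1}=m_qx_j$. Hence $x_j=Ae^{jr}+Be^{-jr}$. Since $x_j\ge2$ as $j\to\pm\infty$, both $A$ and $B$ are positive. Writing $A=ce^\beta$, $B=ce^{-\beta}$ and $\alpha=r-\beta$ gives \eqref{ch}. By \eqref{mar},
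\[
m_q^2-D=m_qx_0x_{-1}-x_{-1}^2-x_0^2=x_1x_{-1}-x_0^2=AB(e^r-e^{-r})^2=c^2(m_q^2-4).
\]
Lastly,
\[
4c\sinh\beta\,\sinh r=x_1-x_{-1}=2m_{q_1'}-m_qm_{q_0'},
\]
so $\beta>0$ when $q_1'$ is ordered. Symmetrically, $\alpha>0$ when $q_1$ is ordered. By Lemma \ref{ord}, both are ordered once the denominator of $q$ is large.
\end{proof}

\section{Bounds for tree numbers and slopes}

\begin{lemma}\label{grow}
Let $a<b$ be rationals in $[0,1]$ with $m_a,m_b>2$. There is an $\omega>0$ such that $m_{k/n}\ge2e^{\omega n}$ for all $k/n\in[a,b]$.
\end{lemma}

\begin{proof}
Choose $N$ so that $\F_N$ contains $a$, $b$ and every unordered fraction. The finitely many numbers indexed by $\F_N\cap[a,b]$ exceed $2$, so they satisfy the bound for some $\omega>0$. Any other $q=k/n\in[a,b]$ is ordered, and its parents lie in $[a,b]$ because $a,b\in\F_n$. By induction on $n$,
\[
m_q>\tfrac12m_{q_0}m_{q_0'}\ge2e^{\omega(n_0+n_0')}=2e^{\omega n}.\qedhere
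\]
\end{proof}

For $q=k/n\in(0,1)$, write the right slope minus the left slope of $P_N$ at $q$ as $2n\,w_N(q)$. In particular $w_N(q)=0$ for $N<n$.

\begin{prop}\label{jump}
For every rational $q\in(0,1)$ we have $w_N(q)\to w(q)$ as $N\to\infty$. For all but finitely many $q$,
\begin{equation}\label{dom}
w_N(q)^2\le\frac{|D-4|}{m_q^2-\max(D,4)}\qquad\text{for all }N.
\end{equation}
\end{prop}

\begin{proof}
Use the notation of Lemma \ref{cosh}, and let $N\ge n$. The fractions next to $q$ in $\F_N$ are $q_i$ and $q_j'$, for some $i,j$ that tend to infinity with $N$. The right and left slopes of $P_N$ at $q$ are therefore
\[
n\rho(m_{q_j'})-(n_0'+jn)r\qquad\text{and}\qquad(n_0+in)r-n\rho(m_{q_i}).
\]
Subtracting, and using $n_0+n_0'=n$ and $\alpha+\beta=r$, gives
\begin{equation}\label{two}
2w_N(q)=\bigl[\rho(m_{q_i})-(\alpha+ir)\bigr]+\bigl[\rho(m_{q_j'})-(\beta+jr)\bigr].
\end{equation}
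By \eqref{ch}, each bracket has the form $z-y$ with $z\ge0$ and
\[
\cosh z=c\cosh y.
\]
As $N\to\infty$, both $y$ and $z$ tend to infinity, so $e^{z-y}\to c$. Hence $w_N(q)\to\log c=w(q)$.

For all but finitely many $q$ we have $\alpha,\beta>0$, and then $y>0$ for every $N\ge n$. The addition formula gives
\[
\cosh(\max(y,z))\ge\cosh(\min(y,z))\cosh(z-y),
\]
so $\cosh(z-y)\le\max(c,1/c)$. Therefore
\[
(z-y)^2\le\sinh^2(z-y)\le\max(c^2,c^{-2})-1=\frac{|D-4|}{m_q^2-\max(D,4)},
\]
and \eqref{dom} follows from \eqref{two}.
\end{proof}

\section{The encoding function $\Phi$}

\begin{proof}[Proof of Theorem \ref{series}]
Take $N$ large enough that $a,b\in\F_N$. The slope of $|nx-k|$ jumps by $2n$ at $k/n$ and nowhere else, so
\begin{equation}\label{poly}
P_N(x)=L_N(x)+\sum_{a<k/n<b}w_N(k/n)\,|nx-k|\qquad(a\le x\le b)
\end{equation}
with $L_N$ affine. By \eqref{dom} and Lemma \ref{grow}, there is a constant $C$ with
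\[
|w_N(k/n)|\le Ce^{-\omega n}\qquad\text{for all $N$ and all $k/n\in(a,b)$}.
\]
The finitely many fractions excluded from \eqref{dom} are covered by enlarging $C$, since for each of them $w_N(q)$ converges and so is bounded.

There are at most $n$ fractions in $(a,b)$ with denominator $n$, and $\sum n^2e^{-\omega n}<\infty$. Hence $\sum n|w(k/n)|<\infty$. Since $|nx-k|\le n$, dominated convergence shows that the sum in \eqref{poly} tends to the sum in \eqref{ser}. The values $P_N(a)$ and $P_N(b)$ do not depend on $N$, so $L_N$ converges at $a$ and $b$, and therefore converges to an affine function $L$. Thus $P_N$ converges on $[a,b]$ to the right side of \eqref{ser}.

By Lemma \ref{ord}, these intervals $[a,b]$ cover $(0,1)$. At $0$ and $1$ the sequence $P_N$ is constant, so the limit exists everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi=\lim P_N$. By the definition of $P_N$, it is nonnegative and satisfies \eqref{enc}.

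Take $[a,b]$ as in Theorem \ref{series}. The difference quotients of $w(k/n)|nx-k|$ are bounded by the summable numbers $n|w(k/n)|$. So $\Phi$ is Lipschitz on $[a,b]$, and its one-sided derivatives $\Phi'_\pm$ there are finite and may be computed term by term. At an irrational point every term is differentiable, and hence so is $\Phi$. At $q=k/n\in(a,b)$, all terms but the one indexed by $q$ are differentiable, and
\begin{equation}\label{corner}
\Phi'_+(q)-\Phi'_-(q)=2n\,w(q)=n\log\frac{m_q^2-D}{m_q^2-4}.
\end{equation}
All the $w(q)$ have the sign of $4-D$. By \eqref{ser}, $\Phi$ is therefore convex, affine or concave on $[a,b]$ according as $D<4$, $D=4$ or $D>4$. For $D\neq4$ the corners \eqref{corner} are dense, so $\Phi$ is affine on no subinterval and the convexity or concavity is strict. Taking $[a,b]=[0,1]$ completes the proof for rising trees.

For a progressing tree, it remains to treat an endpoint whose number is $2$. By symmetry we may consider $m_0=s_0=2$. Then $D=4+(u_0-t_0)^2>4$, so $\Phi$ is concave on $(0,1)$ and hence monotone near $0$. The rule \eqref{rule} gives $m_{1/n}=t_0+(n-1)(u_0-t_0)$, so
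\[
\Phi(1/n)=\rho(m_{1/n})/n\to0=\Phi(0).
\]
Thus $\Phi$ is continuous at $0$. Being continuous at both endpoints, it is concave on all of $[0,1]$, and strictly so as before. Finally $n\Phi(1/n)=\rho(m_{1/n})\to\infty$, and concavity gives $\Phi'_+(0)=+\infty$.
\end{proof}

\section{Further results}

The series also gives a closed formula for $\Phi$ and the sum of its corners over any interval. The case $[x,y]=[0,1]$ of \eqref{hines} below is the identity of Hines and O'Sullivan mentioned in the introduction.

\begin{cor}
For a rising tree with base $(s_0,u_0,t_0)$ and $0\le x\le1$,
\begin{equation}\label{green}
\Phi(x)=(1-x)\rho(s_0)+x\rho(t_0)-\sum_{0<k/n<1}\min\bigl(k(1-x),(n-k)x\bigr)\log\frac{m_{k/n}^2-D}{m_{k/n}^2-4}.
\end{equation}
For $0\le x<y\le1$,
\begin{equation}\label{hines}
\Phi'_-(y)-\Phi'_+(x)=\sum_{x<k/n<y}n\log\frac{m_{k/n}^2-D}{m_{k/n}^2-4}.
\end{equation}
\end{cor}

\begin{proof}
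Take $[a,b]=[0,1]$ in \eqref{ser} and substitute
\[
|nx-k|=k(1-x)+(n-k)x-2\min\bigl(k(1-x),(n-k)x\bigr).
\]
The minimum vanishes at $x=0$ and $x=1$, so the remaining affine part is determined by $\Phi(0)=\rho(s_0)$ and $\Phi(1)=\rho(t_0)$. This proves \eqref{green}. Differentiating \eqref{ser} term by term gives \eqref{hines}.
\end{proof}

\begin{ex}
For the classical tree $(3,15,6)$, putting $x=1/2$ in \eqref{green} gives
\[
\rho(3)+\rho(6)-\rho(15)=\sum_{0<k/n<1}\min(k,n-k)\log\frac{m_{k/n}^2}{m_{k/n}^2-4}.
\]
The left side is approximately $0.021595$. The nine terms on the right with $n\le5$ add up to approximately $0.021585$.
\end{ex}

{\small
\begin{thebibliography}{DGK25}

\bibitem[Bow98]{bow}
B.~H. Bowditch.
Markoff triples and quasifuchsian groups.
{\em Proc. London Math. Soc. (3)}, 77:697--736, 1998.

\bibitem[DGK25]{dgk}
J.~Danciger, F.~Gu\'eritaud, and F.~Kassel.
Limit cones of multi-Fuchsian representations.
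arXiv:2512.04684, 2025.

\bibitem[Foc97]{fock}
V.~V. Fock.
Dual Teichm\"uller spaces.
arXiv:dg-ga/9702018, 1997.

\bibitem[Gas21]{gas}
J.~Gaster.
Boundary slopes for the Markov ordering on relatively prime pairs.
arXiv:2107.13499, 2021.

\bibitem[Gu\'e15]{gue}
F.~Gu\'eritaud.
Lengthening deformations of singular hyperbolic tori.
arXiv:1506.05654, 2015.

\bibitem[Hin20]{hin}
R.~Hines.
An infinite product on the Teichm\"uller space of the once-punctured torus.
arXiv:2001.05557, 2020.

\bibitem[HW08]{hw}
G.~H. Hardy and E.~M. Wright.
{\em An introduction to the theory of numbers}.
Oxford University Press, sixth edition, 2008.

\bibitem[McS20]{mcs}
G.~McShane.
Rank two free groups and integer points on real cubic surfaces.
arXiv:2003.05967, 2020.

\bibitem[MR95]{mr}
G.~McShane and I.~Rivin.
Simple curves on hyperbolic tori.
{\em C. R. Acad. Sci. Paris S\'er. I Math.}, 320:1523--1528, 1995.

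\bibitem[O'S26]{os}
C.~O'Sullivan.
Patterns in the Markov numbers and their generalizations.
arXiv:2609.14149, 2026.

\bibitem[SV19]{sv}
A.~Sorrentino and A.~P. Veselov.
Markov numbers, Mather's $\beta$ function and stable norm.
{\em Nonlinearity}, 32(6):2147--2156, 2019.

\bibitem[Zag82]{zag}
D.~Zagier.
On the number of Markoff numbers below a given bound.
{\em Math. Comp.}, 39:709--723, 1982.

\end{thebibliography}
}

\end{document}
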